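\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\T}{{\bf T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fr}{{\mathcal F}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dens}{\operatorname{dens}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}

\begin{document}
\title[Many-Body Gap Labelling]{Many-Body Gap Labelling for Commuting
Hamiltonians in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider interacting quantum spins with a conserved integer charge on a periodic
or aperiodic tiling of $\R^n$. Which charge densities can a non-degenerate ground
state have? We answer this question for Hamiltonians with commuting terms, in
every dimension $n\ge2$ and with no restriction on topological order. On periodic
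tilings, substitution tilings and cut-and-project tilings with polytopal windows,
the possible densities are exactly the rational linear combinations of patch
frequencies. The proof shows that, modulo any prime $p$, the charge distribution
can be transported locally to its own $p$-th power.
\end{abstract}

\maketitle

\section{Introduction and Results}\label{Intro}

An old problem of many-body theory asks how much charge per unit volume an
insulator can hold. This number is called the {\em filling}. For chains it is
constrained by the theorem of Lieb, Schultz and Mattis \cite{LSM}, which we quote
in a modern form (see \cite{Tasaki}).

\begin{thm}
A translation invariant quantum spin chain with finite range interactions, a
conserved integer charge and a unique gapped ground state has integer filling.
\end{thm}

In higher dimensions, topological order allows fractional fillings. The results
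of Oshikawa \cite{Oshikawa}, Hastings \cite{Hastings}, and Bachmann, Bols, De
Roeck and Fraas \cite{BBDF} constrain the filling by placing the system on a
large torus and making assumptions about its low-lying spectrum there.

A quasicrystal cannot in general be placed on a torus. For independent fermions
on an aperiodic tiling $\T$, Bellissard's gap labelling theory \cite{Bellissard}
uses $K$-theory to relate the filling to the {\em frequency module} $\Fr$, the
subgroup of $\R$ generated by the frequencies of the patches of $\T$. That theory
depends on a one-particle Fermi projection, which interacting systems do not
have. Else, Huang, Prem and Gromov \cite{EHPG} argued, using effective field
theory, that the filling of an interacting quasicrystal is nevertheless quantized
in terms of tile densities. We know of no proof of such a statement in dimension
three or more.

In this paper we study the problem for Hamiltonians whose local terms commute.
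This class contains quantum double models \cite{Kitaev}, string-net models
\cite{LW}, fracton models \cite{Haah}, and parent Hamiltonians for all states made
from product states by circuits of finite depth. The pair formed by such a
Hamiltonian and a non-degenerate, charge symmetric, pattern equivariant (PE)
ground state will be called a {\em commuting insulator}.\footnote{The definitions
are in Section \ref{Background}.} Let $\rho(x)$ be the expected charge on the
tile $x$. There are three natural questions.
\begin{enumerate}
\item Must the filling lie in the rational span $\Q\Fr$ of the frequency module?
\item Can $\rho$ be turned into a rational-valued distribution by moving charge
according to a local rule?
\item Which fillings actually occur?
\end{enumerate}

As a first example, take the tiling of $\R^3$ by unit cubes. Is there a commuting
insulator with filling $1/\sqrt2$? We assume nothing about the system on tori, so
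the results above do not decide this.

As a second example, take the icosahedral tiling of $\R^3$ by golden rhombohedra,
obtained by projection from $\Z^6$. Putting one particle on each prolate tile
gives a charge per tile of $(\sqrt5-1)/2$, so irrational values do occur. Can
interactions produce a charge per tile of $1/\sqrt5$? Of $1/\sqrt2$?

The function $\rho$ defines a {\em charge class} $[\rho]$ in the top \v Cech
cohomology $\check H^n(\Omega_\T,\R)$ of the hull of $\T$, and the filling
depends only on this class. Our main result is the following.

\begin{thm}\label{Thm1}
Let $\T$ be a tiling of $\R^n$ with finite local complexity.
\begin{enumerate}
\item Suppose that $\T$ has uniform patch frequencies, all lying in one finitely
generated subring of $\R$. Then the filling of every commuting insulator on $\T$
lies in $\Q\Fr$.
\item Suppose that $\check H^n(\Omega_\T,\Z)$, modulo torsion, embeds in a free
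$\Z[1/N]$-module for some $N\ge1$. Then the charge class of every commuting
insulator on $\T$ lies in $\check H^n(\Omega_\T,\Q)$.
\item If $n\ge2$, then every class in $\check H^n(\Omega_\T,\Q)$ is the charge
class of a commuting insulator.
\end{enumerate}
\end{thm}

The first hypothesis holds for periodic tilings, primitive substitution tilings
and cut-and-project tilings with polytopal windows. For these tilings, when
$n\ge2$, the set of fillings is therefore exactly $\Q\Fr$. The second hypothesis
holds for substitution tilings and whenever the cohomology is finitely generated.
We expect that neither is needed.

\begin{con}\label{Con}
On every tiling with finite local complexity, the charge class of a commuting
insulator is rational.
\end{con}

For arbitrary tilings we prove a weaker statement.

\begin{thm}\label{Thm2}
On every tiling with finite local complexity, the charge class of a commuting
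insulator is a linear combination of rational classes with algebraic
coefficients.
\end{thm}

The gap labelling problem for general gapped Hamiltonians, whose terms need not
commute, is not settled here.

The closest precedent for our method is Zalesskii's theorem that an idempotent in
a complex group algebra has rational trace \cite{Zalesskii}. From its proof we
take the idea of reducing modulo primes and showing that the number in question
is fixed by Frobenius. In place of the cyclic invariance of a trace, we use the
cyclic invariance of the cumulants of the charge. The algebraic nature of
commuting Hamiltonians was exploited in a different way by Kapustin and Fidkowski
\cite{KF}, who showed that their Hall conductance vanishes.

Section \ref{Background} contains the definitions that we need from tiling theory
and from quantum lattice systems. In Section \ref{Picture} we establish the basic
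congruence, deduce Theorem \ref{Thm1}, and work out the two examples. Theorem
\ref{Thm2} is proved in Section \ref{Algebraic}.

\section{Background}\label{Background}

General references for this section are \cite{SadunBook} for tilings and
\cite{BR} for quantum spin systems.

Our tilings consist of labeled convex polytopes meeting face to face, and have
{\em finite local complexity} (FLC): up to translation, there are finitely many
patches of each diameter. Periodic tilings are allowed. The {\em hull} $\Omega_\T$
is the space of tilings all of whose patches occur in $\T$. We mark an interior
point of each prototile and identify each tile with its marked point. Tiles then
inherit from $\R^n$ a distance and the lexicographic order, both invariant under
translation.

A function $f$ on tiles is {\em strongly PE} if there is a radius such that $f(x)$
depends only on the pattern of $\T-x$ within that radius of the origin. Such a
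function takes finitely many values. A uniform limit of strongly PE functions is
{\em weakly PE}. A weakly PE function with finitely many values is strongly PE.

A {\em current} is a function $j(x,y)$ on ordered pairs of tiles that vanishes
when $|x-y|$ is large, and that depends only on $y-x$ and on the pattern within a
fixed radius of $x$. We think of $j(x,y)$ as an amount sent from $x$ to $y$, and
set
$$ (\Div j)(x)=\sum_y j(x,y)-\sum_y j(y,x). $$
By routing each $j(x,y)$ along a locally chosen chain of adjacent tiles, we see
that divergences of currents are the same as coboundaries of strongly PE
$(n-1)$-cochains. The results of \cite{KP,SadunInteger} then take the following
form.

\begin{thm}
For $A=\Z$, $\Q$, $\R$ or $\C$, the group $\check H^n(\Omega_\T,A)$ is the
quotient of the $A$-valued strongly PE functions by the divergences of $A$-valued
currents. It equals $\check H^n(\Omega_\T,\Z)\otimes A$.
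\end{thm}

Thus our second question asks whether $[\rho]$ is rational. (For positive
distributions on repetitive aperiodic tilings, equality of classes is also
equivalent to the existence of a strongly PE transport by non-negative amounts
\cite{KS}.)

If $\T$ has uniform patch frequencies, then each strongly PE function $f$ has an
average $\dens(f)$ per unit volume, and divergences have average zero. The
frequency module $\Fr$ is the image of $\check H^n(\Omega_\T,\Z)$ under $\dens$.

We check the hypotheses of Theorem \ref{Thm1} for the standard examples. Periodic
tilings clearly satisfy both. For an aperiodic primitive substitution tiling,
$\check H^n(\Omega_\T,\Z)$ is the direct limit of a finitely generated group under
one endomorphism \cite{AP}. Modulo torsion it embeds in some $\Z[1/N]^m$, where
$\pm N$ is the product of the non-zero eigenvalues of the endomorphism. Moreover,
$\Fr$ lies in the ring generated by the frequencies of the collared tiles and the
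inverse of the volume expansion factor.

For a non-singular cut-and-project tiling with a polytopal window in $\R^k$, each
frequency is a fixed constant times the volume of an acceptance domain. This
domain is a finite union of polytopes, bounded by translates of finitely many
hyperplanes by projected lattice vectors. By Cramer's rule, the vertices of all
these polytopes have coordinates in one finitely generated ring. After we adjoin
$1/k!$, the volumes lie in that ring too.

\medskip

We turn to quantum systems. Each tile $x$ carries a finite dimensional Hilbert
space with a preferred orthonormal basis, and a {\em charge} $Q_x$, which is a
diagonal matrix with integer entries. These depend only on the prototile. A
{\em local operator} acts on the tensor product over a finite set of tiles, its
support, and is regarded as a matrix in the product basis. For a finite set
$\Lambda$ we put $Q_\Lambda=\sum_{x\in\Lambda}Q_x$.

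A {\em commuting Hamiltonian} of range $r$ is a formal sum $H=\sum_x h_x$ of
commuting Hermitian operators, where $h_x$ is supported within distance $r$ of
$x$, and the matrix $h_x$ is a strongly PE function of $x$. A state $\psi$ is a
{\em ground state} if $\psi(A^*[H,A])\ge0$ for all local $A$. We call $(H,\psi)$ a
{\em commuting insulator} if $\psi$ is a ground state with the following
properties.
\begin{itemize}
\item {\em Non-degeneracy.} If $E$ is a local orthogonal projection that commutes
with every $h_x$, then $\psi(E)$ is 0 or 1.
\item {\em Symmetry.} If $A$ is supported in $\Lambda$, then
$\psi(e^{i\theta Q_\Lambda}Ae^{-i\theta Q_\Lambda})=\psi(A)$ for all
$\theta\in\R$.
\item {\em Equivariance.} For each $k$, the density matrix of $\psi$ on the tiles
within distance $k$ of $x$ is a weakly PE function of $x$.
\end{itemize}
We write $\rho(x)=\psi(Q_x)$. We will see that $\rho$ is strongly PE. The charge
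class is $[\rho]$, and the filling is $\dens(\rho)$.

We always work in the GNS representation, so that
$\psi(A)=\langle\Psi,A\Psi\rangle$ for a unit vector $\Psi$. Our non-degeneracy
condition follows from the usual one, which says that $\Psi$ spans the kernel of
the GNS Hamiltonian, because $E\Psi$ lies in that kernel.

All three conditions follow from uniqueness. Say that $H$ {\em conserves charge}
if $h_x$ commutes with $Q_\Lambda$ whenever $\Lambda$ contains its support. If all
$h_x\ge0$, a state with $\psi(h_x)=0$ for all $x$ is a ground state, and is called
{\em frustration free}.

\begin{prop}\label{unique}
Let $H$ be a commuting Hamiltonian that conserves charge. Suppose that $H$ has a
unique ground state on every tiling in $\Omega_\T$, or that it has a unique
frustration free state on every tiling in $\Omega_\T$. Then $H$ and this state
form a commuting insulator.
\end{prop}

\begin{proof}
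If $E$ commutes with every $h_x$ and $0<\psi(E)<1$, then
$A\mapsto\psi(EAE)/\psi(E)$ is a second ground state, and it is frustration free
if $\psi$ is. This proves non-degeneracy. Charge rotations preserve both kinds of
states, which proves symmetry. Both kinds of states are preserved under limits as
the tiling varies. By uniqueness, the local density matrices are then continuous
functions on the compact set of tilings in $\Omega_\T$ with a marked point at the
origin. This proves equivariance.
\end{proof}

\section{The Arithmetic Picture}\label{Picture}

Fix a commuting insulator $(H,\psi)$ of range $r$. Only finitely many matrices
occur among the $h_x$. Let $R\subset\C$ be any finitely generated ring containing
the entries of all their spectral projections, and let $\bar R$ be the integral
closure of $R$ in $\C$.

\begin{prop}\label{local}
Let $A$ be a local operator supported on $S$, and let $S^+$ be the set of tiles
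within distance $2r$ of $S$.
\begin{enumerate}
\item If $B$ is local and supported outside $S^+$, then
$\psi(BA)=\psi(B)\psi(A)$.
\item If $\Lambda\supset S^+$ is finite, then
$\psi(Q_\Lambda A)=\psi(AQ_\Lambda)=\psi(Q_\Lambda)\psi(A)$.
\item If $A$ has integer entries, then $\psi(A)\in\bar R$.
\item The local density matrices of $\psi$ are strongly PE.
\end{enumerate}
\end{prop}

\begin{proof}
If a local operator commutes with every $h_x$, then so do the spectral
projections of its real and imaginary parts. By non-degeneracy each of these
sends $\Psi$ to $\Psi$ or to 0, so $\Psi$ is an eigenvector of the operator. In
particular $h_x\Psi=e_x\Psi$ for some $e_x$. Let $P_x$ be the spectral projection
of $h_x$ for the eigenvalue $e_x$. The $P_x$ commute with each other and with all
$h_y$, and they fix $\Psi$.

Let $P$ be the product of the $P_x$ over the tiles $x$ within distance $r$ of $S$.
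It is supported on $S^+$. The operator $PAP$ commutes with every $h_y$. Indeed, if
$y$ is within distance $r$ of $S$ then $h_yP=Ph_y=e_yP$, and otherwise $h_y$
commutes with both $A$ and $P$. Hence $\Psi$ is an eigenvector of $PAP$. Taking
the inner product with $\Psi$ identifies the eigenvalue:
\begin{equation}\label{eigen}
PA\Psi=PAP\Psi=\psi(A)\Psi.
\end{equation}

Statement 1: Since $B$ commutes with $P$, we have
$\psi(BA)=\langle P\Psi,BA\Psi\rangle=\langle\Psi,BPA\Psi\rangle=\psi(B)\psi(A)$.

Statement 2: By symmetry, the projection
$e^{i\theta Q_\Lambda}Pe^{-i\theta Q_\Lambda}$ has expectation 1, so it fixes
$\Psi$. Thus $P$ fixes $e^{-i\theta Q_\Lambda}\Psi$ for all $\theta$, and
differentiating gives $PQ_\Lambda\Psi=Q_\Lambda\Psi$. By (\ref{eigen}),
$$ \psi(Q_\Lambda A)=\langle Q_\Lambda\Psi,PA\Psi\rangle
=\psi(Q_\Lambda)\psi(A). $$
For the other order, apply this to $A^*$ and take complex conjugates.

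Statement 3: The matrix $PAP$ has entries in $R$. By (\ref{eigen}), $\psi(A)$ is a
root of its characteristic polynomial.

Statement 4: Fix $k$, and let $A$ range over the matrix units on the tiles within
distance $k$ of an arbitrary tile. By FLC there are finitely many possible
matrices $PAP$, and so finitely many possible values $\psi(A)$. The density
matrices are weakly PE and take finitely many values, so they are strongly PE.
\end{proof}

Equation (\ref{eigen}) is a form of the local topological order condition of
\cite{BHM}. Statement 2 says that a local disturbance is uncorrelated with the
total charge around it. In the theory of Coulomb systems this is called perfect
screening \cite{Martin}.

The charges $Q_x$ commute, so we can treat them as integer-valued random
variables. Their joint {\em cumulants} are
\begin{equation}\label{cumulant}
\kappa(x_1,\ldots,x_k)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!
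\prod_{b\in\pi}\psi\Big(\prod_{i\in b}Q_{x_i}\Big),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\ldots,k\}$, and $|\pi|$ is the
number of blocks $b$ of $\pi$. Cumulants are symmetric and multilinear in the
random variables. They vanish when the variables split into two non-empty
independent families, and in particular when $k\ge2$ and one variable is constant.

By Proposition \ref{local}, the cumulants lie in $\bar R$, are determined by the
local pattern, and vanish when $\{x_1,\ldots,x_k\}$ has diameter greater than
$2r(k-1)$. For $k\ge2$ they also satisfy
\begin{equation}\label{sumrule}
\sum_y\kappa(x_1,\ldots,x_{k-1},y)=0.
\end{equation}
To see this, note that for large $\Lambda$ the sum is the joint cumulant of
$Q_{x_1},\ldots,Q_{x_{k-1}}$ and $Q_\Lambda$. Each moment in the formula for that
cumulant contains $Q_\Lambda$ at most once. By screening, these moments do not
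change when $Q_\Lambda$ is replaced by the constant $\psi(Q_\Lambda)$, so the
cumulant is zero.

\begin{thm}\label{Frobenius}
For every prime $p$ there are a current $j$ and a strongly PE function $g$, both
with values in $\bar R$, such that
$$ \rho^p-\rho=\Div j+p\,g. $$
\end{thm}

\begin{proof}
All congruences are modulo $p\bar R$, and all cumulants have $p$ arguments.

We first compute $\kappa(x,\ldots,x)$. The group $\Z/p$ acts on the partitions of
$\{1,\ldots,p\}$ by rotation, and this preserves the summands in
(\ref{cumulant}). The blocks of a fixed partition all have the same size. Since
$p$ is prime, the only fixed partitions are the one with a single block and the
one with $p$ blocks, and all other orbits have $p$ elements. Hence
$$ \kappa(x,\ldots,x)\equiv\psi(Q_x^p)+(-1)^{p-1}(p-1)!\,\rho(x)^p. $$
The matrix $(Q_x^p-Q_x)/p$ has integer entries, so $\psi(Q_x^p)\equiv\rho(x)$ by
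Statement 3 of Proposition \ref{local}. With Wilson's theorem this gives
\begin{equation}\label{diagonal}
\kappa(x,\ldots,x)\equiv\rho(x)-\rho(x)^p.
\end{equation}

Next we define the transport. Call a $p$-tuple of tiles {\em mixed} if its entries
are not all equal. Each mixed tuple sends the amount $\kappa(x_1,\ldots,x_p)$ from
its first entry to its lexicographically least entry. That is, $j(x,y)$ is the sum
of $\kappa(x_1,\ldots,x_p)$ over the mixed tuples with $x_1=x$ and
$\min_i x_i=y$. This is a current with values in $\bar R$.

By (\ref{sumrule}), the cumulants of all tuples with first entry $x$ add up to
zero. Exactly one of these tuples is not mixed, so the amount leaving $x$ is
$$ \sum_y j(x,y)=-\kappa(x,\ldots,x). $$
The amount arriving at $x$ is the sum of the cumulants of the mixed tuples with
least entry $x$. Cyclic rotation acts freely on these tuples and does not change
the cumulant, so
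$$ \sum_y j(y,x)\equiv0. $$
By (\ref{diagonal}), $\Div j\equiv\rho^p-\rho$. The function
$g=(\rho^p-\rho-\Div j)/p$ is then strongly PE with values in $\bar R$.
\end{proof}

To pass from congruences to rationality we use the following version of the
number-theoretic step in \cite{Zalesskii}.

\begin{prop}\label{number}
Let $R\subset\C$ be a finitely generated ring, and let $t\in\bar R$. If
$t^p-t\in p\bar R$ for all but finitely many primes $p$, then $t\in\Q$.
\end{prop}

\begin{proof}
The domain $R[t]$ is finitely generated over $\Z[t]$. By \cite[Proposition
5.23]{AM}, there is a polynomial $u\in\Z[X]$ with $u(t)\ne0$ such that every
homomorphism from $\Z[t]$ to an algebraically closed field that does not kill
$u(t)$ extends to $R[t]$. It then extends to the integral extension $\bar R$.
Therefore, for large $p$, every homomorphism $\phi:\Z[t]\to\bar\F_p$ with
$\phi(u(t))\ne0$ satisfies $\phi(t)^p=\phi(t)$. In other words, $\phi(t)\in\F_p$.

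If $t$ were transcendental, then for large $p$ we could send $t$ to an element of
$\bar\F_p\setminus\F_p$ that is not a root of $u$. So $t$ is algebraic, and
$\Z[t]=\Z[X]/(m)$ for a primitive irreducible polynomial $m$. The polynomials $m$
and $u$ are coprime over $\Q$, so for large $p$ they have no common root in
$\bar\F_p$. It follows that for large $p$ all roots of $m$ in $\bar\F_p$ lie in
$\F_p$. Thus all but finitely many primes split completely in the splitting field
of $m$. By the Chebotarev density theorem, that field is $\Q$.
\end{proof}

\begin{thm}\label{periods}
Let $\mu:\check H^n(\Omega_\T,\Z)\to\Z[1/N]$ be a homomorphism, extended linearly
to complex coefficients. Then $\mu([\rho])\in\Q$.
\end{thm}

\begin{proof}
Choose $R$ so that it contains $1/N$. Let $a_1,\ldots,a_s\in\bar R$ be the values
of $\rho$, and let $m_i\in\Z[1/N]$ be the value of $\mu$ on the class of the
indicator function of $\{\rho=a_i\}$. Then $t=\mu([\rho])=\sum_i m_ia_i$. If $p$
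does not divide $N$, then $m_i^p-m_i\in p\Z[1/N]$, so modulo $p\bar R$ we have
$$ t^p\equiv\sum_i m_i^pa_i^p\equiv\sum_i m_ia_i^p=\mu([\rho^p]). $$
By Theorem \ref{Frobenius}, $\mu([\rho^p])=t+p\,\mu([g])$, and
$\mu([g])\in\bar R$. Now apply Proposition \ref{number}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $\iota$ be a homomorphism from $\check H^n(\Omega_\T,\Z)$ to a free
$\Z[1/N]$-module $M$, with image $V$. Applying Theorem \ref{periods} to each
coordinate of $\iota$ shows that the element
$(\iota\otimes1)[\rho]\in V\otimes\R$ lies in $M\otimes\Q$. Since $V\otimes\Q$ is
a subspace of the rational vector space $M\otimes\Q$, we conclude that
\begin{equation}\label{rational}
(\iota\otimes1)[\rho]\in(V\otimes\R)\cap(M\otimes\Q)=V\otimes\Q.
\end{equation}

\smallskip

Statement 1: Let $B\subset\R$ be a finitely generated ring containing $\Fr$. By
generic freeness \cite[Theorem 14.4]{Eisenbud}, there is an $N$ such that
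$M=B[1/N]$ is a free $\Z[1/N]$-module. Take $\iota=\dens$, so that $V=\Fr$. The
multiplication map $\Fr\otimes\R\to\R$ sends $(\iota\otimes1)[\rho]$ to the
filling, which lies in $\Q\Fr$ by (\ref{rational}).

\smallskip

Statement 2: Take $\iota$ with torsion kernel. Then $\iota\otimes1$ identifies
$\check H^n(\Omega_\T,\R)$ with $V\otimes\R$ and $\check H^n(\Omega_\T,\Q)$ with
$V\otimes\Q$, so (\ref{rational}) is the assertion.

\smallskip

Statement 3: Write the class as $[f]/q$, with $f$ integer-valued and strongly PE
and $q\ge2$. We use a toric code \cite{Kitaev} with a background flux, and attach a
fractional charge to the flux. Periodic planar models of this kind appear in
\cite{LBKS}.

Orient each $(n-1)$-cell $e$ by its lexicographically positive normal. Give it a
variable $a_e\in\{0,\ldots,q-1\}$, stored in the tile into which the normal
points. We regard $a$ as an integer cochain, with coboundary $\delta a$, and put
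$$ c_x=(\delta a)(x)+f(x). $$
Give each tile one more variable $s_x$, ranging over a fixed interval of $\ell$
integers that contains 0 and all possible values of $\lfloor c_x/q\rfloor$. The
values of the variables label the preferred basis, and the charge is $Q_x=s_x$.
For each $(n-2)$-cell $v$, let $U_v$ be the unitary that adds $\delta1_v$ to $a$,
modulo $q$. Consider the commuting constraints
\begin{equation}\label{constraints}
s_x=0,\qquad c_x\equiv0\pmod q,\qquad U_v=1.
\end{equation}

Exactly one state satisfies them. For existence, note that $\delta a\equiv-f$ has
a solution because $H^n(\R^n,\Z/q)=0$. Averaging this solution over the group
generated by finitely many $U_v$ satisfies any finite set of constraints, and we
pass to a limit. For uniqueness, note that the local operators in the $a$
variables are spanned by the products $X^uZ^w$. Here $X^u$ adds to $a$ a finitely
supported $(n-1)$-cochain $u$, and $Z^w$ multiplies by $e^{2\pi i a(w)/q}$ for a
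finite $(n-1)$-chain $w$, both with coefficients in $\Z/q$. Suppose that
$\delta u\ne0$ or $\partial w\ne0$. Then conjugation by one of the unitaries
$e^{2\pi i c_x/q}$ or $U_v$, which fix $\Psi$, multiplies $X^uZ^w$ by a non-trivial
phase, so its expectation is zero. Otherwise $u$ is the coboundary of a finitely
supported cochain and $w$ is a boundary, since $H_c^{n-1}(\R^n,\Z/q)$ and
$H_{n-1}(\R^n,\Z/q)$ vanish for $n\ge2$. In that case $X^uZ^w$ is a known phase
times a product of these unitaries, and its expectation is again determined. In
particular, each $a_e$ is uniformly distributed.

Now conjugate by the commuting local unitaries that add $\lfloor c_x/q\rfloor$ to
$s_x$, modulo $\ell$. The constraints (\ref{constraints}) become commuting
projections $\Pi_x$, $\Pi'_x$ and $G_v$, respectively. The first two are diagonal,
and $\Pi_x$ imposes $s_x=\lfloor c_x/q\rfloor$. The move $U_v$ changes $c_x$ only
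for tiles $x$ containing $v$. It preserves the sum of these $c_x$ and their
residues modulo $q$, so it preserves the sum of the $\lfloor c_x/q\rfloor$. Hence
$G_v\prod_{x\supset v}\Pi_x$ conserves charge. Put
$$ H=\sum_x(1-\Pi_x)+\sum_x(1-\Pi'_x)
+\sum_v\Big(1-G_v\prod_{x\supset v}\Pi_x\Big), $$
assigning each term of the last sum to the least tile containing $v$. This is a
commuting Hamiltonian that conserves charge, and it has a unique frustration free
state on each tiling in the hull. By Proposition \ref{unique} it defines a
commuting insulator. In this state $Q_x=c_x/q$, so $\rho=(f+\delta\bar a)/q$, where
$\bar a$ is the strongly PE cochain with constant value $(q-1)/2$. Thus
$[\rho]=[f]/q$.
\end{proof}

\medskip

We can now answer the questions about our two examples. For the cubic tiling
$\Fr=\Z$, so the fillings of commuting insulators are exactly the rational
numbers. The filling $1/\sqrt2$ is impossible, whatever the topological order and
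however the system behaves on tori.

For the icosahedral tiling, the window and the projected lattice are defined over
$\Q(\sqrt5)$ in suitable coordinates, so all patch frequencies per tile lie in
that field. They include $1$ and $(\sqrt5-1)/2$, so their rational span is the
whole field. The possible charges per tile are therefore exactly the elements of
$\Q(\sqrt5)$. The value $1/\sqrt5$ occurs, and $1/\sqrt2$ does not.

\section{Theorem \ref{Thm2}}\label{Algebraic}

Theorem \ref{Frobenius} holds for every tiling, but it says nothing about $[\rho]$
when $\check H^n(\Omega_\T,\Z)$ is divisible. In this section we replace the
Frobenius map by a derivation. The computation is an algebraic version of the
familiar fact that an adiabatic change in an insulator only moves charge locally
(see \cite{Thouless,KapSop}).

\begin{prop}\label{derivation}
Let $D$ be a derivation of the field $\C$. For every commuting insulator, the
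function $x\mapsto D(\rho(x))$ is the divergence of a complex-valued current.
\end{prop}

\begin{proof}
We apply $D$ to matrices entry by entry. This does not enlarge supports, obeys the
Leibniz rule, and kills the $Q_y$. Let the $P_x$ be as in the proof of Proposition
\ref{local}. They are strongly PE, since $e_x=\psi(h_x)$ is. Differentiating
$P_x^2=P_x$ gives $P_x(DP_x)P_x=0$, so $\psi(DP_x)=0$. Define
$$ L_x=(DP_x)\prod_{z>x,\ |z-x|\le2r}P_z,\qquad
M_x=\Big(\prod_{z<x,\ |z-x|\le2r}P_z\Big)DP_x. $$
These operators are supported within distance $3r$ of $x$, and have expectation
zero. Set
$$ j(y,x)=\psi(L_xQ_y)+\psi(Q_yM_x). $$
By Statement 1 of Proposition \ref{local} this vanishes when $|x-y|>5r$, and by
Statement 4 it is a current. By Statement 2, $\sum_y j(y,x)=0$ for every $x$. It
remains to show that $\sum_x j(y,x)=D(\rho(y))$.

Let $P$ be the product, in increasing order, of the $P_x$ with $|x-y|\le7r$, and
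let $A=PQ_yP$. By (\ref{eigen}), $A\Psi=\rho(y)\Psi$. The spectral projection $E$
of the Hermitian matrix $A$ for the eigenvalue $\rho(y)$ therefore fixes $\Psi$.
Applying $D$ to $AE=\rho(y)E$ and multiplying on the left by $E$, we get
$E(DA)E=D(\rho(y))E$. Hence
\begin{equation}\label{Drho}
D(\rho(y))=\psi(DA)=\psi\big((DP)Q_y\big)+\psi\big(Q_y(DP)\big).
\end{equation}

Expand $DP$ by the Leibniz rule, and consider the term of $\psi((DP)Q_y)$ in which
$P_x$ is differentiated. The factors $P_z$ with $z<x$ stand on the left and can be
dropped, since they fix $\Psi$. The factors with $z>x$ and $|z-x|>2r$ commute with
$DP_x$ and with the other projections, so they can be moved to the left and
dropped as well. If $|x-y|\le5r$, what remains is $\psi(L_xQ_y)$. If $|x-y|>5r$,
what remains is $\psi(L'Q_y)$, where $L'$ is supported within distance $3r$ of $x$
and $\psi(L')=0$. This vanishes by Statement 1. The second term of (\ref{Drho}) is
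treated in the same way, with $M_x$ in place of $L_x$. The total is
$\sum_x j(y,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Write $[\rho]=\sum_i t_ib_i$, where the $b_i$ are finitely many linearly
independent rational classes. Derivations are $\Q$-linear, so Proposition
\ref{derivation} gives $\sum_i D(t_i)b_i=[D\rho]=0$. Thus each $t_i$ is killed by
every derivation of $\C$. For a transcendental number $t$, the derivation $d/dt$
of $\Q(t)$ extends to $\C$ and does not kill $t$. So each $t_i$ is algebraic.
\end{proof}

\section{Concluding Remarks}

The constraint on the filling extends to many states that do not come from
commuting Hamiltonians. Evolving for a finite time under a bounded, finite range,
charge conserving Hamiltonian changes the expected charge in a large ball by at
most a constant times its surface area. Every state reached in this way from a
commuting insulator has the same filling as that insulator.

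The arithmetic part of Proposition \ref{local} is essential, since finite range
correlations and screening do not constrain the filling by themselves. On the
square tiling, fix any $\alpha\in\R$ and a real 1-cochain $A$ with
$\delta A=-\alpha$ on every tile. Let $\theta$ be a 0-cochain with independent
values, uniform in $[0,1)$, and let $a_e$ be the fractional part of
$(A+\delta\theta)(e)$. The integers $Q_x=(\delta a)(x)+\alpha$ form a stationary
random field with finite range correlations. The field is perfectly screened,
because $Q_\Lambda$ depends only on the values of $\theta$ on the boundary of
$\Lambda$. Its mean is $\alpha$.

For a general gapped Hamiltonian there is no reason for the local expectations to
be integral over a finitely generated ring, so extending Theorem \ref{Thm1} to
other phases will need a different idea. For commuting Hamiltonians, the obstacle
to Conjecture \ref{Con} is that the current in Theorem \ref{Frobenius} depends on
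the pattern out to a radius that grows with $p$. It would be very useful to have a
version of that theorem in which the radius is independent of $p$.

\begin{thebibliography}{99}

\bibitem{AP} J.~Anderson and I.~Putnam, Topological invariants for substitution
tilings and their associated $C^*$-algebras, {\em Ergodic Theory Dynam. Systems}
18 (1998).

\bibitem{AM} M.~Atiyah and I.~Macdonald, {\em Introduction to Commutative
Algebra}, Addison-Wesley, 1969.

\bibitem{BBDF} S.~Bachmann, A.~Bols, W.~De Roeck and M.~Fraas, Rational indices
for quantum ground state sectors, {\em J. Math. Phys.} 62 (2021).

\bibitem{Bellissard} J.~Bellissard, Gap labelling theorems for Schr\"odinger
operators, in {\em From Number Theory to Physics}, Springer, 1992.

\bibitem{BR} O.~Bratteli and D.~Robinson, {\em Operator Algebras and Quantum
Statistical Mechanics 2}, Springer, 1997.

\bibitem{BHM} S.~Bravyi, M.~Hastings and S.~Michalakis, Topological quantum order:
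stability under local perturbations, {\em J. Math. Phys.} 51 (2010).

\bibitem{Eisenbud} D.~Eisenbud, {\em Commutative Algebra with a View Toward
Algebraic Geometry}, Springer, 1995.

\bibitem{EHPG} D.~Else, S.-J.~Huang, A.~Prem and A.~Gromov, Quantum many-body
topology of quasicrystals, {\em Phys. Rev. X} 11 (2021).

\bibitem{Haah} J.~Haah, Local stabilizer codes in three dimensions without string
logical operators, {\em Phys. Rev. A} 83 (2011).

\bibitem{Hastings} M.~Hastings, Lieb-Schultz-Mattis in higher dimensions,
{\em Phys. Rev. B} 69 (2004).

\bibitem{KF} A.~Kapustin and L.~Fidkowski, Local commuting projector Hamiltonians
and the quantum Hall effect, {\em Comm. Math. Phys.} 373 (2020).

\bibitem{KapSop} A.~Kapustin and N.~Sopenko, Local Noether theorem for quantum
lattice systems and topological invariants of gapped states, {\em J. Math. Phys.}
63 (2022).

\bibitem{KP} J.~Kellendonk and I.~Putnam, The Ruelle-Sullivan map for actions of
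$\R^n$, {\em Math. Ann.} 334 (2006).

\bibitem{KS} M.~Kelly and L.~Sadun, Pattern equivariant mass transport in
aperiodic tilings and cohomology, arXiv:1809.09789.

\bibitem{Kitaev} A.~Kitaev, Fault-tolerant quantum computation by anyons,
{\em Ann. Physics} 303 (2003).

\bibitem{LBKS} M.~Levin, F.~Burnell, M.~Koch-Janusz and A.~Stern, Exactly soluble
models for fractional topological insulators in two and three dimensions,
{\em Phys. Rev. B} 84 (2011).

\bibitem{LW} M.~Levin and X.-G.~Wen, String-net condensation: a physical mechanism
for topological phases, {\em Phys. Rev. B} 71 (2005).

\bibitem{LSM} E.~Lieb, T.~Schultz and D.~Mattis, Two soluble models of an
antiferromagnetic chain, {\em Ann. Physics} 16 (1961).

\bibitem{Martin} Ph.~Martin, Sum rules in charged fluids, {\em Rev. Modern Phys.}
60 (1988).

\bibitem{Oshikawa} M.~Oshikawa, Commensurability, excitation gap, and topology in
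quantum many-particle systems on a periodic lattice, {\em Phys. Rev. Lett.} 84
(2000).

\bibitem{SadunInteger} L.~Sadun, Pattern-equivariant cohomology with integer
coefficients, {\em Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem{SadunBook} L.~Sadun, {\em Topology of Tiling Spaces}, Amer. Math. Soc.,
2008.

\bibitem{Tasaki} H.~Tasaki, The Lieb-Schultz-Mattis theorem: a topological point
of view, in {\em The Physics and Mathematics of Elliott Lieb}, vol.~2, EMS Press,
2022.

\bibitem{Thouless} D.~Thouless, Quantization of particle transport, {\em Phys.
Rev. B} 27 (1983).

\bibitem{Zalesskii} A.~Zalesskii, On a problem of Kaplansky, {\em Soviet Math.
Dokl.} 13 (1972).

\end{thebibliography}
\end{document}
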